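\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mo}{Mo}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
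\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Periodic orbits from combinatorial data]
{Periodic orbits from combinatorial data: the optimal index condition
and a criterion without sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 37B30; Secondary: 37C27, 55M20.}
\keywords{Periodic orbit, Conley index, brick decomposition,
combinatorial multivector field.}

\begin{abstract}
A theorem of Mrozek, Srzednicki, Thorpe, and Wanner produces a periodic
orbit of a semiflow from two hypotheses on an isolating block: its bricks
can be arranged cyclically, which yields a Poincar\'e section, and the Betti
numbers of its Conley index agree in pairs. We replace the second hypothesis
by the optimal one. We list all integral homology indices which a block with
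a section and without periodic orbits can have, and we realize each of them
by a smooth flow. For cellular decompositions we then dispense with the
section. To suitable finite families of closed walks of a multivector field
we attach a number, computed by linear algebra, whose nonvanishing forces a
periodic orbit with itinerary in the family. This applies, for instance, to
the Hopf flow, where no section exists.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Periodic solutions organize much of the long-term behavior of a differential
equation, yet they can rarely be written down. Topological methods infer
their presence from coarse information, such as the directions in which a
vector field crosses finitely many hypersurfaces. A computer can verify such
information without integrating a single trajectory. One would therefore
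like to know exactly how much of it is needed.

The basic result is due to McCord, Mischaikow, and Mrozek~\cite{MMM}. An
isolated invariant set contains a periodic orbit if it has a Poincar\'e
section and if the Betti numbers of its Conley index agree in consecutive
pairs without all being zero. Mrozek, Srzednicki, Thorpe, and
Wanner~\cite[Theorem~4.6]{MSTW} made this criterion combinatorial. They cut
an isolating block into bricks and derive the section from a cyclic
arrangement of the bricks, see Theorem~\ref{thm:old} below. Two recent papers
continue this line. Thorpe and Wanner~\cite{TW} admit much more general
bricks, while keeping the cyclic arrangement and the condition on Betti
numbers. Mrozek, Srzednicki, and Wanner~\cite[Theorem~3.4]{MSW} consider a
flow and a loop of blocks, no three of which meet, whose consecutive
intersections act as sections. They obtain a periodic orbit from the
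Lefschetz number of the composed transfer maps. For the computation of the
Conley index of a Poincar\'e map, see~\cite{Sr}.

We improve the theorem of~\cite{MSTW} in two ways. First, we determine
exactly which homology indices force a periodic orbit. Let
$G=\bigoplus_{k\ge0}G_k$ be a finitely generated graded abelian group.
Suppose that $G_0$ is free and that
\[
  \sum_k (\rank G_k)\,t^k=(1+t)\sum_k q_kt^k
  \qquad\mbox{with integers } q_k\ge0 .
\]
Put $q_\ev=q_2+q_4+\ldots$, a sum which omits $q_0$, and
$q_\od=q_1+q_3+\ldots$. Let $T_\ev$ and $T_\od$ be the orders of the torsion
subgroups of the even and the odd part of~$G$. We call $G$ \emph{balanced} if
it has the above form and one of the following holds:
\begin{itemize}
\item[(B1)] $q_\ev>0$ and $q_\od\ge\max\{q_0,1\}$;
\item[(B2)] $q_\ev=0$, $q_\od=q_0>0$, and $T_\od$ divides $T_\ev$;
\item[(B3)] $q_\ev=q_\od=q_0=0$ and $T_\od=T_\ev$.
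\end{itemize}
Theorem~\ref{thm:main} states that the condition on Betti numbers can be
weakened to the requirement that the integral Conley index is \emph{not
balanced}. It also states that every balanced group is the index of a block
of a smooth flow which meets all the other hypotheses and contains no
periodic orbit. Hence no further weakening is possible.

Second, we remove the section. The Conley index alone cannot do this, as an
attracting circle of equilibria shows. A combinatorial multivector field,
however, carries finer information. We define an index for certain finite
families of its closed walks. Theorem~\ref{thm:walks} states that a family of
nonzero index contains the itinerary of a periodic orbit. Neither a cyclic
arrangement nor an isolating block around the family has to be supplied.

Several ingredients are borrowed. Combining Lefschetz numbers of a return map
with an exact sequence for the Conley index is the method of~\cite{MMM}, the
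averaging of angular functions is Fuller's~\cite{Fu1}, and our count of
torsion follows a lemma of Tate~\cite[\S5]{Ta}. The index of a family of
walks is modeled on the Fuller index~\cite{Fu2} and on the identities between
torsion and zeta functions due to Milnor~\cite{Mi}, Fried~\cite{Fr},
Geoghegan and Nicas~\cite{GN}, and Forman~\cite{Fo}. Its invariance rests on a
standard identity of homological perturbation theory. We do not prove, or
use, that it equals the Fuller index, and we claim no converse to
Theorem~\ref{thm:walks}. The dimension of the examples in
Theorem~\ref{thm:main} is not minimized.

Section~\ref{sec:app} shows what the two theorems give in concrete cases, and
Section~\ref{sec:prelim} fixes notation and collects the quoted results. The
optimal index condition is the subject of Section~\ref{sec:index}. The
criterion without sections is developed in Section~\ref{sec:walks}.

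%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications of the main results}
\label{sec:app}

We start with three illustrations. The first two use
Theorem~\ref{thm:main}, and the third uses Theorem~\ref{thm:walks}.

\subsection{New indices which force a periodic orbit}

Write an index as $(G_0,G_1,\ldots)$. None of the following groups satisfies
the condition on Betti numbers in~\cite{MSTW}. None is balanced, so each of
them forces a periodic orbit under the remaining hypotheses.
\begin{itemize}
\item The group $\ZZ/2$ in a single positive degree. This is the index of a
hyperbolic periodic orbit with nonorientable unstable bundle.
\item The groups $(\ZZ,\ZZ^{n+1},\ZZ^n)$ with $n\ge2$.
\item The group $(\ZZ,\ZZ^2\oplus\ZZ/2,\ZZ)$. In contrast,
$(\ZZ,\ZZ^2,\ZZ\oplus\ZZ/2)$ is balanced.
\item The group $(0,\ZZ/4,\ZZ/2)$. In contrast, $(0,\ZZ/2,\ZZ/2)$ is balanced,
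although the two have the same Betti numbers over every field.
\end{itemize}

\subsection{Flows in three dimensions}

In $\RR^3$ the list of balanced indices becomes very short. Condition~(W)
below is the weak form of a section given in Definition~\ref{def:W}.

\begin{cor}[Aperiodic indices in $\RR^3$]
Let $S$ be a connected isolated invariant set of a smooth flow on $\RR^3$
which satisfies {\rm(W)}. Then $S$ contains a periodic orbit unless its
integral homology index is $0$, $(\ZZ,\ZZ^2,\ZZ)$, or $(0,\ZZ,\ZZ^2,\ZZ)$.
\end{cor}

\begin{proof}
By~\cite{CE}, $S$ has a connected isolating block $A$ which is a manifold,
with $\partial A$ the union of an exit surface $A^-$ and an entry surface
$A^+$ along their common boundary. Duality gives
$G_k=H_k(A,A^-)\cong H^{3-k}(A,A^+)$. Assume there is no periodic orbit, so
that $G$ is balanced. If $A^+\ne\emptyset$, then $G_3=0$ and $G_2$ is free.
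Hence $q_\ev=0$ and $T_\ev=1$. Since $q_0\le1$, we get $G=0$ or
$G=(\ZZ,\ZZ^2,\ZZ)$. If $A^+=\emptyset$, we apply this to the reversed flow,
which also satisfies~(W), and use duality once more.
\end{proof}

Both nonzero exceptions occur, for an attracting and for a repelling torus
carrying an irrational flow.

\subsection{Perturbations of the Hopf flow}

The Hopf flow $x\mapsto e^{it}x$ on $S^3\subset\CC^2$ has no nonempty isolated
invariant set other than $S^3$. Every map $S^3\to\RR/\ZZ$ lifts to $\RR$, so
there is no section, and the criteria of~\cite{MMM,MSTW,MSW,TW} do not apply.
Multivector fields nevertheless detect its periodic orbits. The terms used
here are defined in Section~\ref{sec:walks}.

\begin{thm}[A combinatorial certificate for the Hopf flow]
\label{thm:hopf}
There is a multivector field on a triangulation of $S^3$ which has a tame
family of index~$2$, and whose multivectors are transient for every $C^1$
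vector field sufficiently $C^0$-close to the Hopf field.
\end{thm}

The proof is in Section~\ref{sec:hopf}. With Theorem~\ref{thm:walks} it
recovers Seifert's theorem~\cite{Se} that all these fields have a periodic
orbit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

Homology is singular and integral unless stated otherwise. Traces and
eigenvalues of endomorphisms of abelian groups are taken after tensoring
with~$\CC$.

\subsection{Notions from topology}

If $(A,A')$ is a pair of compact absolute neighborhood retracts (ANRs), then
$A/A'$ is a compact ANR with reduced homology $H_*(A,A')$. Here $A/\emptyset$
is $A$ with an isolated base point added. Every ANR has the homotopy type of
a CW complex. So if a self-map $f$ of an ANR is \emph{compact}, i.e., has its
image in a compact set, then $f_*$ has finitely generated image. By
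Granas~\cite{Gr}, the Lefschetz number computed on this image equals the
total fixed point index of~$f$. A fixed point near which $f$ is constant has
index one.

For an infinite cyclic covering of a pair $(Z,Z_0)$, with homology $M_*$ and
generating deck transformation $t$, one has the Wang sequence~\cite{Mi}
\begin{equation}\label{eq:wang}
  \cdots\to M_k\xrightarrow{\,1-t\,}M_k\to H_k(Z,Z_0)\to
  M_{k-1}\xrightarrow{\,1-t\,}M_{k-1}\to\cdots .
\end{equation}
The same sequence holds for the mapping torus of a map of pairs $f$, with
$f_*$ in place of~$t$. Homotopic maps have homotopy equivalent mapping tori,
and so do two compositions $fg$ and~$gf$.

Let $\cX$ be the set of cells of a finite regular CW complex, and let
$\cA\subset\cX$. We write $|\cA|$ for the union of its open cells, $\Cl\cA$
for the set of all faces of its cells, and $\Mo\cA=\Cl\cA\setminus\cA$ for its
\emph{mouth}. The set $\cA$ is \emph{locally closed} if $\Mo\cA$ is a
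subcomplex. Equivalently, $\cA$ contains each cell that lies between two of
its cells in the face order. In this case $C(\cA)$ denotes the rational
cellular chain complex of $(\Cl\cA,\Mo\cA)$, which has $\cA$ as a basis.

\subsection{Notions from dynamics}

Throughout, $\phi$ is a semiflow on a locally compact metric space $X$.
Periodic orbits are nonstationary by definition. For compact $A\subset X$,
let $\Inv A$ be the union of the full solutions in $A$, let
$\tau_A(x)=\sup\{t\ge0\mid\phi(x,[0,t])\subset A\}$, and let
$A^-=\tau_A^{-1}(0)$. The set $A$ is an \emph{isolating block} if $A^-$ is
closed and no solution segment in $A$ meets the boundary of $A$ at an
interior time. By Wa\.zewski's theorem~\cite[Proposition~3.4]{MSTW}, the map
$\tau_A\colon A\to[0,\infty]$ is then continuous, and it is bounded if
$\Inv A=\emptyset$. The homology Conley index of a block is $H_*(A,A^-)$.

We shall use that an attractor of a smooth flow has arbitrarily small compact
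neighborhoods with smooth boundary, along which the vector field points
strictly inward. These are sublevel sets of a smooth Lyapunov
function~\cite{Wi}.

A \emph{brick} is a compact set $\sigma$ with $\Inv\sigma=\emptyset$ whose
boundary is the union of the following two sets, both required to be closed.
The first consists of the boundary points $x$ with
$\phi(x,(0,\epsilon))\cap\sigma=\emptyset$ for some $\epsilon>0$, and it
equals~$\sigma^-$. The second, $\sigma^+$, consists of the boundary points at
which every backward solution has the analogous property. A pair of distinct
bricks $(\sigma,\rho)$ is \emph{proper} if
$\sigma\cap\rho=\sigma^-\cap\rho^+\ne\emptyset$. A \emph{brick path} is a
sequence whose consecutive pairs are proper. A \emph{brick decomposition} of
$A$ is a finite family of bricks with union $A$, any two of which are disjoint
or form a proper pair in some order. The result we improve reads as follows.

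\begin{thm}[{The criterion of \cite[Theorem~4.6]{MSTW}}]
\label{thm:old}
Let $\cB$ be a brick decomposition of $A$, partitioned into nonempty families
$\cB_i$, $i\in\ZZ/p$, with unions $A_i$. Then $A$ contains a periodic orbit,
provided that:
\begin{itemize}
\item[(a)] $A$ is an isolating block, and $A$ and $A^-$ are ANRs;
\item[(b)] the ranks $b_k$ of $H_k(A,A^-)$ are not all zero, and there is an
$r\in\{0,1\}$ with $b_{2n+r}=b_{2n+r+1}$ for all $n\in\ZZ$;
\item[(c)] $p\ge3$;
\item[(d)] $A_i\cap A_{i+1}\ne\emptyset$ for all $i$;
\item[(e)] $A_i\cap A_j=\emptyset$ unless $j-i\in\{-1,0,1\}$;
\item[(f)] each maximal brick path with $\sigma_0\in\cB_i$ has a term
$\sigma_k$ such that either $\sigma_k^-\subset A^-$, or
$\sigma_k\in\cB_{i+1}$ and $\sigma_1,\ldots,\sigma_{k-1}\notin\cB_{i+2}$.
\end{itemize}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic orbits via the integral Conley index}
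\label{sec:index}

This section leads up to Theorem~\ref{thm:main}. We first extract from
(c)--(f) the one property we need. We then show that a block without periodic
orbits has a balanced index, and finally that every balanced group arises in
this way.

\subsection{The winding condition}

For a continuous map $\theta$ into $\RR/\ZZ$, let $\Delta\theta(x,t)$ be the
increment of a real lift of $s\mapsto\theta(\phi(x,s))$ over $[0,t]$.

\begin{defn}[Winding condition]
\label{def:W}
A compact invariant set $S$ satisfies {\rm(W)} if there is a continuous
$\theta\colon S\to\RR/\ZZ$ such that for each $x\in S$ one has
$\Delta\theta(x,t)>0$ for some $t>0$.
\end{defn}

By compactness, finitely many times $t$ and one positive lower bound then
serve for all $x$. Concatenating these solution segments shows that
\begin{equation}\label{eq:uniform}
  \Delta\theta(x,t)\to\infty\quad\mbox{as $t\to\infty$, uniformly on $S$.}
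\end{equation}
In particular, for flows (W) is preserved by time reversal.

\begin{lem}[Consequences of the earlier hypotheses]
\label{lem:old}
\leavevmode
\begin{itemize}
\item[(i)] Let $b_k=q_k+q_{k-1}$ satisfy {\rm(b)}, where $q_k\ge0$, and $q_k=0$
for $k<0$. Then some $q_k$ is positive, and all such $k$ have the same parity.
In particular, an index satisfying {\rm(b)} is not balanced.
\item[(ii)] If {\rm(a)} and {\rm(c)--(f)} hold, then $S=\Inv A$ satisfies
{\rm(W)}.
\end{itemize}
\end{lem}

\begin{proof}
Condition (b) says that $q_{2n+r-1}=q_{2n+r+1}$ for all $n$, so these numbers
vanish. Each of (B1)--(B3) requires positive $q_k$ in both parities or in
neither. This proves~(i).

For (ii), call an infinite brick path \emph{internal} if none of its terms
has $\sigma_j^-\subset A^-$. By (c) and (e), the indices of the families
containing its terms lift to integer \emph{levels} $\ell_j$ with
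$|\ell_{j+1}-\ell_j|\le1$. Before the step $k$ given by (f), the levels avoid
both $\ell_0+2$ and $\ell_0+2-p$. Hence $\ell_k=\ell_0+1$. Iterating, we get
\begin{equation}\label{eq:levels}
  \sup_j\ell_j=\infty\quad\mbox{along every internal path.}
\end{equation}
The forward solution of $x\in S$ runs through an infinite brick path
$(\sigma_0,\sigma_1,\ldots)$ and spends positive time in each
term~\cite[Proposition~4.5]{MSTW}. This path is internal, since
$S\cap A^-=\emptyset$.

No $x\in S$ lies in three of the sets $A_i$. For $p\ge4$ this follows
from~(e). For $p=3$, let $\sigma_0\in\cB_i$ be as above and suppose that
$x\in\sigma\in\cB_{i+1}$. Since $x\notin\sigma_0^-$, the pair
$(\sigma,\sigma_0)$ is proper. Then $(\sigma,\sigma_0,\sigma_1,\ldots)$ is
internal and passes from $\cB_{i+1}$ to $\cB_{i+3}$ in its first step,
contrary to~(f).

Urysohn's lemma now yields $\theta\colon S\to\RR/\ZZ$ which maps each
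$S\cap A_i$ into $[i/p,(i+1)/p]$. Condition (W) follows
from~\eqref{eq:levels}.
\end{proof}

\subsection{Blocks without periodic orbits}

A section of a semiflow need not come with a neighborhood retraction. We
therefore construct a return map on an open set.

\begin{prop}[An algebraic model of the return map]
\label{prop:model}
Let $A$ be connected and satisfy {\rm(a)}. Assume that $S=\Inv A$ satisfies
{\rm(W)} and contains no periodic orbit. Then there is a finitely generated
graded abelian group $E$ with a graded endomorphism $\alpha$ such that the
following hold, where $C_k$ and $N_k$ are the cokernel and kernel of
$1-\alpha_k$.
\begin{itemize}
\item[(i)] There are exact sequences $0\to C_k\to H_k(A,A^-)\to N_{k-1}\to0$.
\item[(ii)] $\sum_k(-1)^k\tr\alpha_k^n=0$ for all $n\ge1$.
\item[(iii)] If $A^-=\emptyset$, then $C_0\cong N_0\cong\ZZ$, and the only
nonzero eigenvalue of $\alpha_0$ is a simple eigenvalue~$1$.
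\end{itemize}
\end{prop}

\begin{proof}
Let $Y=A/A^-$, with base point $*$. Let $\tau\colon Y\to[0,\infty]$ be induced
by $\tau_A$, with $\tau(*)=0$. Define a semiflow on $Y$ by
$\Phi(y,t)=\phi(y,t)$ for $t<\tau(y)$ and $\Phi(y,t)=*$ otherwise.

\emph{Step 1: An angle of unit speed.}
By~\eqref{eq:uniform} there is an $L$ with $\Delta\theta(\cdot,L)>0$ on $S$.
Extend $\theta$ to a neighborhood of $S$. Then $\Delta\theta(\cdot,L)$ is
defined and positive on an open neighborhood $\Omega$ of $S$ in $A$. There is
a $T>0$ such that $\tau(y)\ge2T$ implies $y':=\Phi(y,T)\in\Omega$. Otherwise
a diagonal argument would give a full solution in $A$ through a point
outside~$\Omega$. On $\{\tau\ge2T\}$ put
\[
  \theta_1(y)=\theta(y')+\frac1L\int_0^L\Delta\theta(y',s)\,ds,
  \qquad v(y)=\frac1L\Delta\theta(y',L)>0 .
\]
The derivative of $\theta_1$ along solutions is $v$.

If $A^-=\emptyset$, then $\theta_1$ is defined on all of $A$. It has no real
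lift, since a lift would be unbounded. So it maps $\pi_1(A)$ onto $m\ZZ$ for
some $m\ge1$. In this case we lift $\theta_1$ through the $m$-fold covering of
the circle and divide $v$ by $m$, which makes $\theta_1$ surjective
on~$\pi_1$.

Extend $v$ to a positive continuous function on $Y$, and take
$\int_0^tv(\Phi(y,s))\,ds$ as the new time. We keep the letters $\Phi$ and
$\tau$ for the new semiflow and its continuous arrival time at~$*$, and we
write $\theta$ for $\theta_1$. For some $T_0>0$, the map $\theta$ is defined
on $Y_1=\{\tau>T_0\}$, and
\[
  \theta(\Phi(y,t))=\theta(y)+t\quad\mbox{whenever }\Phi(y,t)\in Y_1 .
\]

\emph{Step 2: A cyclic covering.}
The open set $Y_0=\{\tau<T_0+1\}$ is contracted to $*$ by $\Phi$. In
$Y\times\RR/\ZZ$ consider the open sets
\[
  Z_0=Y_0\times\RR/\ZZ,\qquad
  Z_1=\{(y,u)\mid y\in Y_1,\ \dist(\theta(y),u)<1/4\},
\]
and $Z=Z_0\cup Z_1$. Since $Z_1$ is the product of $Y_1$ with an interval,
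excision gives
\[
  H_*(Z,Z_0)\cong H_*(Y_1,Y_1\cap Y_0)\cong H_*(Y,Y_0)\cong H_*(A,A^-).
\]
Let $(\tilde Z,\tilde Z_0)$ be the preimage of $(Z,Z_0)$ in $Y\times\RR$, and
let $M_*$ be its homology. Over each integer, $\tilde Z$ has the fiber
\[
  O=Y_0\cup\{y\in Y_1\mid\dist(\theta(y),0)<1/4\}.
\]
The semiflow $(y,u)\mapsto(\Phi(y,t),u+t)$ preserves $(\tilde Z,\tilde Z_0)$.
It deforms the part over $(-\infty,n]$ onto $(O,Y_0)\times\{n\}$. Hence $M_*$
is the direct limit of $H_*(O,Y_0)$ under iteration of $\Phi(\cdot,1)_*$, and
this map induces the deck transformation $u\mapsto u-1$.

\emph{Step 3: A compact return map.}
For $y\in O\setminus Y_0$ let $\vartheta(y)\in(-1/4,1/4)$ represent
$\theta(y)$. Choose a continuous $\mu\colon Y\to[0,1]$ which is $0$ on
$\{\tau\le T_0+1\}$ and $1$ on $\{\tau\ge T_0+5/4\}$. Put
\[
  P(y)=\Phi\bigl(y,\,1-\mu(y)\vartheta(y)\bigr),
\]
where the product is read as $0$ on $Y_0$. Scaling $\mu$ to zero shows that
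$P$ is homotopic to $\Phi(\cdot,1)$ as a self-map of $(O,Y_0)$. The image of
$P$ lies in the compact subset
\[
  \{\tau\le T_0+1/2\}\cup\{\tau\ge T_0+1/2,\ \theta=0\}
\]
of $O$, and $O$ is an ANR because it is open in $Y$. Therefore the image $E$
of $P_*$ in $H_*(O,Y_0)=\tilde H_*(O)$ is finitely generated. Let
$\alpha=P_*|_E$. Then $M_*$ is also the direct limit of $E$ under $\alpha$.
Direct limits are exact, and $\alpha$ is the identity on $C_k$ and $N_k$. So
these groups are the cokernel and kernel of $1-t$ on $M_k$,
and~\eqref{eq:wang} gives~(i).

A periodic point $y\ne*$ of $P$ would lie on a periodic orbit in $S$; it could
not be stationary, because $\theta$ increases. Since $P$ is constant near $*$,
each $P^n$ has Lefschetz number one. Passing to reduced homology gives~(ii).
If $A^-=\emptyset$, then $Z$ is the disjoint union of $Z_0$ and $Z_1$. The
covering of $Z_1$ is connected by Step~1, so $M_0=\ZZ$ with trivial action.
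This gives~(iii).
\end{proof}

\begin{prop}[Aperiodic blocks have balanced index]
\label{prop:balanced}
If $A$ satisfies {\rm(a)}, and if $\Inv A$ satisfies {\rm(W)} and contains no
periodic orbit, then $G=H_*(A,A^-)$ is balanced.
\end{prop}

\begin{proof}
The set $A$ has finitely many components, each of which satisfies the
hypotheses. Direct sums of balanced groups are balanced. So we may assume
that $A$ is connected and use Proposition~\ref{prop:model}.

Let $q_k$ and $m_k$ be the geometric and algebraic multiplicities of the
eigenvalue $1$ of $\alpha_k$. Then $\rank G_k=q_k+q_{k-1}$ by~(i). Moreover
$m_k\ge q_k$, and $m_k=0$ if $q_k=0$. If $A^-\ne\emptyset$, then $G_0=0$ and
$m_0=q_0=0$. Otherwise $m_0=q_0=1$ by~(iii). By~(ii), the nonzero eigenvalues
of $\alpha$ in even and in odd degrees agree, with multiplicities. In
particular,
\[
  q_0+m_2+m_4+\ldots=m_1+m_3+\ldots .
\]
If $q_\ev>0$, it follows that $q_\od\ge1$, which is (B1). Now let $q_\ev=0$.
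Then the right-hand side equals $q_0\le1$. Hence $m_k=q_k$ for all $k$, and
$q_\od=q_0$. It remains to compare the torsion.

Let $D_k=\prod|1-\lambda|$, taken over the eigenvalues $\lambda\ne1$ of
$\alpha_k$. The agreement of eigenvalues gives $\prod_kD_k^{(-1)^k}=1$. Let
$\beta$ be the endomorphism of $E_k/N_k$ induced by $1-\alpha_k$. Since
$m_k=q_k$, we have $D_k=|\det\beta|=|\coker\beta|/|\ker\beta|$. By the snake
lemma, $\beta$ has the same kernel and cokernel as the natural map
$N_k\to C_k$. Separating the torsion subgroups from the free quotients, we
obtain
\[
  D_k=R_k\,\frac{|\tors C_k|}{|\tors N_k|},
\]
where the positive integer $R_k$ is the order of the cokernel of the map
between the free quotients. Clearly $R_k=1$ if $q_k=0$, and $R_0=1$ by~(iii).
Next, (i) gives
\[
  |\tors G_k|=\frac{|\tors C_k|\,|\tors N_{k-1}|}{s_k},
\]
where $s_k$ is the index of the image of $\tors G_k$ in $\tors N_{k-1}$. We
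have $s_0=1$, and $s_k=1$ if $q_k=0$, because $C_k$ is then finite. Thus
$R_k=s_k=1$ for all even $k$. Taking alternating products, we find
\[
  T_\ev/T_\od=\prod_{k\text{ odd}}R_ks_k .
\]
This is an integer, and it equals $1$ if $q_\od=0$. So (B2) or (B3) holds.
\end{proof}

\subsection{Realization of balanced groups}

Our examples are assembled from horseshoes multiplied by irrational rotations
of odd spheres. Connecting orbits merge their contributions to homology.

\begin{prop}[Every balanced group occurs]
\label{prop:real}
Let $G$ be balanced. Then there is a $C^\infty$ flow on some $\RR^d$ with an
isolating block $A$ such that $H_*(A,A^-)\cong G$ and $A$ contains no periodic
orbit. The block is a smooth manifold, it is connected if $q_0\le1$, and it
has a decomposition into three bricks which satisfies {\rm(a)} and
{\rm(c)--(f)}.
\end{prop}

\begin{proof}
If $q_0\ge2$, split off $q_0-1$ summands of the form $H_*(S^l\times S^1)$ with
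$l$ odd. This is possible since $q_\od\ge q_0$. All summands, including the
remaining one, are balanced with $q_0=1$. The construction below works in all
large odd dimensions, so their examples can be placed side by side. We may
thus assume $q_0\le1$.

\emph{Step 1: A table of integers.}
Let the label $(k,0)$ stand for $\ZZ$ in each of the degrees $k$ and $k+1$.
For $a\ge2$, let $(k,a)$ stand for $\ZZ/a$ in degree $k$. Then $G$ is the sum
of $q_0$ groups labeled $(0,0)$, of groups labeled $(k_i,a_i)$ with $k_i\ge2$
even and $1\le i\le r$, and of groups labeled $(l_j,a'_j)$ with $l_j$ odd and
$1\le j\le s$. In both lists we put the labels with second entry $0$ first.

We choose integers $n_{ij}\ge0$, supplemented by an entry $n_{01}=0$ if
$q_0=1$, such that row $i\ge1$ has product $a_i$ and column $j$ has product
$a'_j$. In case (B1) we have $a_1=a'_1=0$. We take $n_{i1}=a_i$,
$n_{1j}=a'_j$, and all other entries equal to~$1$. In case (B3) we have
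$\prod a_i=\prod a'_j$. We match the prime factors of the two sides and let
$n_{ij}$ be the product of those matched between $a_i$ and $a'_j$. In case
(B2) we do the same with $T_\ev/T_\od$ in place of $a'_1=0$. The entry
$n_{01}$ then gives the first column the product~$0$.

\emph{Step 2: A map of a finite complex.}
If $q_0=0$, let $P_0$ be a point. If $q_0=1$, let $P_0$ be the unit sphere of
dimension $l_1$ in a complex vector space, with fundamental class
$\eta_{01}$. Number the pairs $(i,j)$ with $i,j\ge1$ lexicographically by
$p=1,\ldots,m$. For $p=(i,j)$, let $\Sigma_p$ be the unit sphere of odd
dimension $|k_i-l_j|$ in a complex vector space, and let $I_p$ be a cube of
dimension $\min\{k_i,l_j\}\ge1$. Put
\[
  P_p=(\Sigma_p\times I_p)/(\Sigma_p\times\partial I_p)
  \simeq S^{k_i}\vee S^{l_j},
\]
with homology generators $\xi_{ij}$ in degree $k_i$ and $\eta_{ij}$ in degree
$l_j$. Let $K_p=P_0\vee\ldots\vee P_p$ and $K=K_m$, with wedge point~$*$. All
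these spaces are homotopy equivalent to wedges of spheres. So there are
pointed maps $u_p\colon P_p\to K_{p-1}$ which induce
$\xi_{ij}\mapsto\xi_{i,j-1}$ and $\eta_{ij}\mapsto\eta_{i-1,j}$. Classes that
have not been defined are read as zero.

Fix an irrational $\omega$, and let $e(s)=\exp(2\pi\sqrt{-1}\,\omega s)$ and
$\lambda=e(1)$. These scalars act on $P_0$, trivially if it is a point. For
$p=(i,j)$, choose disjoint cubes $Q_0,\ldots,Q_{n_{ij}+1}$ in the interior of
$I_p$, with orientation preserving affine bijections
$\ell_\nu\colon Q_\nu\to I_p$. Choose a continuous $\mu\colon I_p\to[0,1]$
which is $0$ on these cubes and $1$ near $\partial I_p$. Define
$F\colon K\to K$ by $F(z)=\lambda z$ on $P_0$, and on $P_p$ by
\[
  F[z,x]=\begin{cases}
    [\lambda z,\ell_\nu(x)] & \mbox{if $x\in Q_\nu$, $\nu\ge1$},\\
    u_p[z,\ell_0(x)] & \mbox{if $x\in Q_0$},\\
    e(\mu(x))\cdot *\ \in P_0 & \mbox{otherwise.}
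  \end{cases}
\]
This map is continuous. Deforming $\omega$ to $0$ shows that $F_*-1$ acts by
\[
  \xi_{ij}\mapsto n_{ij}\xi_{ij}+\xi_{i,j-1},\qquad
  \eta_{ij}\mapsto n_{ij}\eta_{ij}+\eta_{i-1,j}.
\]
Thus $F_*-1$ is a sum of bidiagonal blocks, one for each row $i\ge1$ and each
column $j$. Their Smith forms are $\operatorname{diag}(1,\ldots,1,a_i)$ and
$\operatorname{diag}(1,\ldots,1,a'_j)$. The kernels are free, so the Wang
sequence splits. Hence the mapping torus of $F$ has homology $G$, taken
relative to the circle over $*$ if $q_0=0$.

\emph{Step 3: Extension to a Euclidean neighborhood.}
Embed $P_p$ by $[z,x]\mapsto\chi(x)(z,x,1)$. Here $\chi\ge0$ is continuous,
vanishes exactly on $\partial I_p$, and equals $1$ near the cubes $Q_\nu$.
This places $K$ in a product $\RR^n$ with one factor for each $P_p$; we are
free to add further coordinates. For $w\in\RR^n$ let $z_p,x_p$ be its first
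two components in the $p$th factor, and let $z_0$ be its component in the
space containing~$P_0$.

For $p\ge1$ let $R_p=\Sigma_p\times\bigcup_{\nu\ge1}Q_\nu$ and
$\Lambda_p=R_p\cap F^{-1}(R_p)$, and let $\Lambda_0=P_0$. On a small closed
neighborhood of $R_p$ put $\hat F(w)=F[z_p/|z_p|,x_p]$. On a small closed
neighborhood of $P_0$ put $\hat F(w)=\lambda z_0/|z_0|\in P_0$ if $q_0=1$, and
$\hat F(w)=*$ if $q_0=0$. In the latter case we take this neighborhood to be a
cube $U_0$; in the former we set $U_0=\emptyset$. These formulas agree with
$F$ on $K$. Since $K$ is an ANR, they extend, together with $F$, to a map
$\hat F\colon U\to K$ on a compact polyhedral neighborhood $U$ of all these
sets. Each $\Lambda_p$ has a neighborhood $O_p$ on which $1/2\le|z_p|\le2$ and
\begin{equation}\label{eq:rot}
  z_p(\hat F(w))=\lambda z_p(w)/|z_p(w)| .
\end{equation}
The exception is $p=q_0=0$, where we put $O_0=U_0$.

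Every sufficiently fine periodic pseudo-orbit of $\hat F$ lies in a single
$O_p$. Otherwise, finer and finer counterexamples have a Hausdorff limit
$\Lambda\subset K$. It satisfies $F(\Lambda)=\Lambda$, and any two of its
points are joined by arbitrarily fine pseudo-orbits in $\Lambda$. Now $F$ maps
a neighborhood of $K_p$ in $K$ into $K_p$. So $\Lambda\subset K_p$ as soon as
$\Lambda$ meets $K_p$. Take the least such $p$. If $p=0$, then
$\Lambda\subset\Lambda_0$. If $p\ge1$, then $\Lambda$ misses $K_{p-1}$, and
$F(P_p\setminus R_p)\subset K_{p-1}$ gives $\Lambda\subset\Lambda_p$. Either
conclusion contradicts the choice of the pseudo-orbits.

\emph{Step 4: A diffeomorphism.}
We use the maximum norm $\|\cdot\|$ on $\RR^n$ and fix a small $\delta>0$. Let
$\kappa$ be a diffeomorphism of $[0,\infty)$ which is the identity near $0$ and
satisfies $|\kappa-1|<\delta$ on $[1/2,2]$. Let $\rho$ be the diffeomorphism of
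$\RR^n$ which acts on each $z_p$ by $z\mapsto\lambda\kappa(|z|)z/|z|$ and fixes
the other coordinates. Choose a smooth $f\colon\RR^n\to\RR^n$ with
$\|f-(\hat F-\rho)\|<\delta$ on $U$. Let $g\colon\RR^n\to\RR^n$ apply to each
real coordinate a smooth function which vanishes on $[-3\delta,3\delta]$ and
is within $4\delta$ of the identity. Take $M>\delta+\max_U\|f\|$ and put
\[
  \Psi(w,y)=\bigl(\rho(w)+g(y'),\,y'\bigr),\qquad y'=(\delta/M)\,y+f(w).
\]
This is a composition of two orientation preserving diffeomorphisms of
$\RR^{2n}$.

Let $(W,W_0)=(U,U_0)\times[-M,M]^n$. On $W$ we have $\|y'\|<M$ and
$\|y'-(\hat F-\rho)(w)\|<2\delta$. So the first component of $\Psi$ is within
$6\delta$ of $\hat F(w)$. For small $\delta$ it follows that $\Psi$ maps $W$
and $W_0$ into their interiors, and that $\Psi$ is linearly homotopic to
$(\hat F,0)$ as a self-map of $(W,W_0)$. The latter map factors through $K$,
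and the reverse composition is $F$. By Step~2, the mapping torus of $\Psi$ on
$(W,W_0)$ has homology~$G$.

By Step~3, a periodic orbit of $\Psi$ in $W$ lies over a single $O_p$.
Wherever~\eqref{eq:rot} holds, the $z_p$-component of $y'$ has norm less than
$3\delta$, and so $g$ annihilates it. There $\Psi$ multiplies $z_p/|z_p|$
exactly by $\lambda$, which is not a root of unity. Hence all periodic orbits
in $W$ lie in~$W_0$.

\emph{Step 5: The flow and its bricks.}
A smooth isotopy from the identity to $\Psi$ defines a flow on
$\RR^{2n}\times\RR/\ZZ$ with return map $\Psi$, whose angular coordinate
satisfies $\dot\theta=1$. The sets $W$ and $W_0$ sweep out trapping regions
$W'$ and $W'_0$, homeomorphic to their mapping tori. Embed
$\RR^{2n}\times\RR/\ZZ$ as an open subset of $\RR^{2n+1}$, and cut off the
vector field away from $W'$. Choose neighborhoods $B\subset W'$ and
$B_0\subset W'_0\cap\inte B$ of the two attractors, with smooth boundaries
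crossed inward. Here $B_0=\emptyset$ if $q_0=1$. The flow shows that
$B\subset W'$ and $B_0\subset W'_0$ are homotopy equivalences.

Then $A=B\setminus\inte B_0$ is an isolating block with $A^-=\partial B_0$,
and $H_*(A,A^-)\cong H_*(B,B_0)\cong G$. Every periodic orbit in $W'$ belongs
to the attractor of $W'_0$, so none lies in $A$. The set $B$ is connected. If
$B_0\ne\emptyset$, then $B_0\simeq S^1$, and $\partial B_0$ is connected by
Alexander duality. Hence $A$ is connected.

Finally, let $J_i=A\cap\theta^{-1}(i/3)$ and
$A_i=A\cap\theta^{-1}[i/3,(i+1)/3]$ for $i\in\ZZ/3$. Each $J_i$ is nonempty,
since every fiber of $\theta$ meets $\partial B$. Each $A_i$ is a brick, with
\[
  A_i^-=J_{i+1}\cup(A_i\cap\partial B_0),\qquad
  A_i^+=J_i\cup(A_i\cap\partial B).
\]
The proper pairs are exactly the pairs $(A_i,A_{i+1})$, so (c)--(f) hold.
\end{proof}

\subsection{The optimal criterion}

We can now state the first main result.

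\begin{thm}[Periodic orbits via the integral Conley index]
\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] Let $A$ be an isolating block of a semiflow such that $A$ and $A^-$
are ANRs and $\Inv A$ satisfies {\rm(W)}. If $H_*(A,A^-)$ is not balanced,
then $A$ contains a periodic orbit. These hypotheses follow from those of
Theorem~\ref{thm:old}.
\item[(ii)] Conversely, every balanced group is isomorphic to $H_*(A,A^-)$ for
a block $A$ of a $C^\infty$ flow on a Euclidean space which satisfies {\rm(a)}
and {\rm(c)--(f)} and contains no periodic orbit. If the group has rank at
most one in degree zero, then $A$ can be taken connected.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:balanced} and
Lemma~\ref{lem:old}. Part (ii) is Proposition~\ref{prop:real}.
\end{proof}

Thus a condition on $H_*(A,A^-)$ can take the place of (b) in
Theorem~\ref{thm:old} if and only if it excludes every balanced group.

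%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic orbits without sections}
\label{sec:walks}

We now drop the winding condition. We define the index of a family of closed
walks, show that it survives subdivision, and evaluate it on fine
subdivisions in order to find an orbit. The last two subsections compute the
index in the presence of a section and for the Hopf flow.

\subsection{Closed walks and their index}

Let $\cX$ be a finite regular CW complex with $|\cX|\subset X$, and let
$\cA\subset\cX$ be locally closed. Let $\cV$ be a \emph{multivector field} on
$\cA$, i.e., a partition of $\cA$ into nonempty locally closed sets. For
$V\in\cV$ put $B_V=|\Cl V|$ and $E_V=|\Mo V|$. The multivector $V$ is
\emph{regular} if $C(V)$ is acyclic.

Draw an edge $V\to W$ if $E_V\cap|W|\ne\emptyset$, which forces $V\ne W$. A
\emph{closed walk} is a sequence $\gamma=(V_1,\ldots,V_n)$ with edges
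$V_i\to V_{i+1}$, where indices are taken modulo $n$. Suppose that
$U,U_1,\ldots,U_r,W$ are cyclically consecutive terms of $\gamma$ and that
\[
  E_U\cap E_{U_1}\cap\ldots\cap E_{U_r}\cap|W|\ne\emptyset .
\]
Deleting $U_1,\ldots,U_r$ then gives another closed walk. We call this
operation a \emph{shortcut}.

The boundary operator of $C(\cA)=\bigoplus_VC(V)$ has blocks
$\partial_{WV}\colon C(V)\to C(W)$. For each regular $V$ choose a
\emph{contraction} $h_V$, i.e., a map of degree one with
$\partial_{VV}h_V+h_V\partial_{VV}=1$. For $W\ne V$ define maps of degree zero
by
\[
  T_{WV}=-\partial_{WV}h_V,\qquad
  T_\gamma=T_{V_1V_n}\cdots T_{V_3V_2}T_{V_2V_1}.
\]
We write $\str f=\sum_k(-1)^k\tr f_k$.

\begin{defn}[Tame families and their index]
A finite set $\Gamma$ of closed walks is \emph{tame} if
\begin{itemize}
\item[(i)] it is closed under cyclic rotations, shortcuts, and inverses of
shortcuts;
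\item[(ii)] for each $(V_1,\ldots,V_n)\in\Gamma$, all $V_i$ are regular and
$\bigcap_iE_{V_i}=\emptyset$.
\end{itemize}
Its \emph{index} is
\[
  \ind\Gamma=\sum_{\gamma=(V_1,\ldots,V_n)\in\Gamma}\frac1n\str T_\gamma\in\QQ .
\]
\end{defn}

These notions involve only $\cV$ and the incidence numbers of the cells. The
individual traces may depend on the contractions, but their sum does not.

\begin{prop}[The index is well defined]
\label{prop:indep}
The index of a tame family does not depend on the contractions $h_V$.
\end{prop}

\begin{proof}
Consider the rational path algebra of our directed graph. It includes a path
$(V)$ of length zero for each vertex, and $pq$ means $q$ followed by $p$.
Define a linear functional by $\chi(V_1,\ldots,V_n,V_1)=1$ if
$(V_1,\ldots,V_n)\in\Gamma$, and $\chi=0$ on all other paths. Closure under
rotations gives $\chi(pq)=\chi(qp)$. Let $R$ be the quotient by the ideal of
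all $a$ with $\chi(paq)=0$ for all paths $p,q$. All sufficiently long paths
vanish in $R$, and so do all paths through a multivector that does not occur
in $\Gamma$. Moreover,
\begin{equation}\label{eq:flag}
  (U,V,W)=(U,W)\quad\mbox{in $R$}
\end{equation}
whenever $U,V,W$ are distinct and contain cells $u\supset v\supset w$,
respectively. Indeed, deleting $V$ is then a shortcut.

Consider the graded algebra spanned by the elements $f\otimes p$, where
$p\in R$ is a path from $V$ to $W$ and $f\colon C(V)\to C(W)$ is homogeneous.
Put $\Str(f\otimes p)=\chi(p)\str f$ if $V=W$ and $f$ has degree zero, and put
$\Str(f\otimes p)=0$ otherwise. Then $\Str$ vanishes on graded commutators.
Define
\[
  d=\sum_V\partial_{VV}\otimes(V),\qquad
  \delta=\sum_{V\to W}\partial_{WV}\otimes(V,W),\qquad
  h=\sum_Vh_V\otimes(V),
\]
where the last sum runs over the multivectors occurring in $\Gamma$. We have
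$d^2=0$ and $dh+hd=1$.

We claim that $D=d+\delta$ satisfies $D^2=0$. If
$\partial_{WV}\partial_{VU}\ne0$ and $U\ne V\ne W$, then $U,V,W$ contain cells
$u\supset v\supset w$. Since $U$ is locally closed, $W\ne U$. So the diagonal
blocks of $D^2$ vanish. By~\eqref{eq:flag}, each other block is
$(\partial^2)_{WU}\otimes(U,W)=0$.

The element $\delta h$ is nilpotent. Put $g=1+\delta h=Dh+hd$. Then
\begin{equation}\label{eq:g}
  Dg=Dhd=gd\qquad\mbox{and}\qquad\ind\Gamma=-\Str\log g .
\end{equation}
Two choices of $h$ are joined by a line segment $h_s$ of contractions. Let
$g_s$ be the corresponding elements. By~\eqref{eq:g}, $a=g_s^{-1}\dot g_s$
commutes with $d$. Hence $a=d(ha)+(ha)d$ is a graded commutator. The
derivative of $\Str\log g_s$ is $\Str a=0$.
\end{proof}

\begin{lem}[Traces and filtrations]
\label{lem:filt}
Suppose that the complexes $C(V)$ occurring in $\Gamma$ carry finite
filtrations by subcomplexes with acyclic successive quotients, and that the
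maps $\partial_{WV}$ preserve them. Choose contractions of the quotients, and
let $T^{(m)}_\gamma$ be the maps they define on the $m$th quotients. Then the
$h_V$ can be chosen so that $\str T_\gamma=\sum_m\str T_\gamma^{(m)}$ for all
$\gamma\in\Gamma$.
\end{lem}

\begin{proof}
A surjective chain map onto an acyclic complex of vector spaces has a section
which is a chain map. So $C(V)$ is the direct sum of its successive quotients,
as a filtered complex. Let $h_V$ be the sum of the chosen contractions. Then
$T_\gamma$ is block triangular with diagonal blocks $T_\gamma^{(m)}$.
\end{proof}

Let $\cX'$ be an iterated barycentric subdivision of $\cX$. Replacing each $V$
by the set $V'$ of simplices with interior in $|V|$ gives a new multivector
field. It has the same sets $|V|$, $B_V$, $E_V$, and hence the same tame
families.

\begin{prop}[Invariance under subdivision]
\label{prop:subdiv}
A tame family has the same index in $\cX'$ as in $\cX$.
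\end{prop}

\begin{proof}
The subdivision chain map embeds $C(V)$ in $C(V')$ and commutes with the maps
$\partial_{WV}$. Let $F_{-1}$ be its image. For $m\ge0$, let $F_m$ be spanned by
$F_{-1}$ and the simplices of $V'$ that lie in cells of dimension at most $m$.
Then $F_m/F_{m-1}$ is a direct sum over the $m$-cells $v\in V$. The summand for
$v$ is the simplicial chain complex of $(v,\partial v)$ modulo its fundamental
cycle, and is therefore acyclic. For $W\ne V$, the map $\partial_{WV}$ sends a
simplex interior to $v$ into proper faces of $v$. So it induces zero on
$F_m/F_{m-1}$ for $m\ge0$. Now apply Lemma~\ref{lem:filt} and
Proposition~\ref{prop:indep}.
\end{proof}

\subsection{Periodic orbits via tame families}

The semiflow enters through a condition on single multivectors.

\begin{defn}[Transient multivectors and itineraries]
A multivector $V$ is \emph{transient} if there is a continuous
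$\tau_V\colon B_V\to[0,\infty)$ such that $\phi(x,t)\in|V|$ for
$0\le t<\tau_V(x)$ and $\phi(x,\tau_V(x))\in E_V$. A closed walk
$(V_1,\ldots,V_n)$ is an \emph{itinerary} of a periodic orbit if there are a
point $x$ on the orbit and times $0=t_0<\ldots<t_n$ with $\phi(x,t_n)=x$ and
$\phi(x,[t_{i-1},t_i))\subset|V_i|$ for all $i$.
\end{defn}

Note that $\tau_V$ vanishes exactly on $E_V$. By Wa\.zewski's theorem, $V$ is
transient if $B_V$ is an isolating block with exit set $E_V$ and empty
invariant part. This is the case for every regular multivector of the field
associated with a strongly admissible semiflow in~\cite[Section~5]{MSTW}.

\begin{lem}[Contractions which follow the semiflow]
\label{lem:control}
Let $\cX$ be simplicial with simplices of diameter at most $\epsilon$, and let
$V$ be transient. Then $C(V)$ has a contraction with the following property.
If a simplex $s'$ appears in $T_{WV}s$, then $s'\subset E_V$, and there are
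$x\in s$ and $t\in[0,\tau_V(x)]$ such that $\phi(x,t)$ is within $\epsilon$ of
every point of~$s'$.
\end{lem}

\begin{proof}
Order the vertices, so that simplicial chains form a subcomplex of the
rational singular chains. For a singular simplex $a$ in $B_V$, let $L_a$ be the
smallest subcomplex containing its image. By induction on the dimension, we
define a simplicial chain $r(a)$ and a singular chain $k(a)$, both in $L_a$,
such that
\[
  a-r(a)=\partial k(a)+k(\partial a).
\]
If $a$ is simplicial, take $r(a)=a$ and $k(a)=0$. In general, the chain
$a-k(\partial a)$ lies in $L_a$ and has the simplicial boundary
$r(\partial a)$. The singular chains of $L_a$ modulo the simplicial ones form
an acyclic complex, so $r(a)$ and $k(a)$ exist. Taking boundaries shows that
$r$ is a chain map.

The homotopy $(x,u)\mapsto\phi(x,u\tau_V(x))$ deforms $B_V$ into $E_V$ and
fixes $E_V$. Let $\Pi$ be its prism operator. Then $h_V=-r\Pi$ is a contraction
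of the relative simplicial complex $C(V)$. Each simplex in $h_Vs$, and hence
each simplex $s'$ in $T_{WV}s$, is a face of a simplex of $B_V$ which meets the
track of $s$ under the homotopy. This gives $x$ and $t$. Finally,
$s'\subset E_V$ because $s'\subset B_V$ and $s'\notin V$.
\end{proof}

This brings us to the second main result.

\begin{thm}[Periodic orbits without sections]
\label{thm:walks}
Let $\Gamma$ be a tame family whose multivectors are transient for the
semiflow $\phi$. If $\ind\Gamma\ne0$, then $\phi$ has a periodic orbit with an
itinerary in $\Gamma$. If no walk in $\Gamma$ is a repetition of a shorter one,
then the orbit traverses this itinerary exactly once in its basic period.
\end{thm}

\begin{proof}
Given $\epsilon>0$, subdivide until all simplices have diameter at most
$\epsilon$, and use the contractions of Lemma~\ref{lem:control}. By
Propositions~\ref{prop:indep} and~\ref{prop:subdiv}, some
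$\gamma=(V_1,\ldots,V_n)\in\Gamma$ has $\str T_\gamma\ne0$. So there are
simplices $s_i\in V'_i$ such that $s_{i+1}$ appears in $T_{V_{i+1}V_i}s_i$ for
all $i$ modulo $n$. Lemma~\ref{lem:control} provides points
$x_i\in s_i\subset B_{V_i}$ and times $t_i\in[0,\tau_{V_i}(x_i)]$ with
\[
  x_{i+1}\in E_{V_i},\qquad \dist(\phi(x_i,t_i),x_{i+1})\le\epsilon .
\]
Since $\Gamma$ is finite, one walk $\gamma$ serves for a sequence
$\epsilon\to0$. By compactness and the continuity of the $\tau_{V_i}$, we obtain
points and times with the same properties for $\epsilon=0$. Then
$\phi(x_i,t_i)=x_{i+1}\in E_{V_i}$, which forces $t_i=\tau_{V_i}(x_i)$.

Not all $t_i$ vanish, since otherwise $x_1\in\bigcap_iE_{V_i}$. If $t_i>0$, then
$x_i\in|V_i|$ and $x_{i+1}\notin|V_i|$. So the points $x_i$ lie on a periodic
orbit. Consider a maximal cyclic run $t_{i+1}=\ldots=t_{j-1}=0$. Then
\[
  x_{i+1}=\ldots=x_j\in E_{V_i}\cap\ldots\cap E_{V_{j-1}}\cap|V_j|,
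\]
and deleting $V_{i+1},\ldots,V_{j-1}$ is a shortcut. After deleting all such
runs, we are left with an itinerary of the orbit, and it belongs to $\Gamma$.
If $\sum t_i$ exceeds the basic period, this itinerary is a repetition of a
shorter closed walk.
\end{proof}

\subsection{The index in the presence of a section}

Assume that all multivectors are regular, and that a continuous map
$\theta\colon|\Cl\cA|\to\RR/\ZZ$ sends each $B_V$ into an arc of length less
than $1/2$. Lift each of these arcs to $\RR$, and let
$\theta_V\colon B_V\to\RR$ be the resulting lift of $\theta$. On
$B_V\cap B_W$, the difference $\theta_V-\theta_W$ is a constant integer
$w(V,W)$. The \emph{weight} $w(\gamma)$ of a closed walk is the sum of these
integers over its edges. Let $M_*$ be the rational homology of the infinite
cyclic covering of $(|\Cl\cA|,|\Mo\cA|)$ defined by $\theta$. It is a module
over $\QQ[t,t^{-1}]$.

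\begin{prop}[Indices and the zeta function]
\label{prop:zeta}
Suppose that all closed walks have positive weight. Then the set $\Gamma_m$ of
closed walks of weight $m$ is tame, the $M_k$ are torsion modules, and their
orders $\Delta_k\in\QQ[t]$, normalized by $\Delta_k(0)=1$, satisfy
\[
  \exp\sum_{m\ge1}(\ind\Gamma_m)\,t^m=\prod_k\Delta_k(t)^{(-1)^{k+1}} .
\]
If the Betti numbers of $C(\cA)$ satisfy {\rm(b)}, then $\ind\Gamma_m\ne0$ for
some~$m$.
\end{prop}

\begin{proof}
A closed walk of length $n$ splits into at least $n/\#\cV$ simple cycles. So
its weight is at least $n/\#\cV$, and $\Gamma_m$ is finite. Evaluating the
lifts at a common point shows that shortcuts preserve the weight, and that a
walk with $\bigcap E_{V_i}\ne\emptyset$ would have weight zero. Thus $\Gamma_m$
is tame.

The covering has the chain complex $C(\cA)\otimes\QQ[t,t^{-1}]$ with boundary
$D=d+\delta$, where now $d=\sum\partial_{VV}$ and
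$\delta=\sum_{V\to W}t^{w(V,W)}\partial_{WV}$. Let $h=\sum h_V$ and
$g=1+\delta h$. As in~\eqref{eq:g}, we have $Dg=gd$. By the bound on weights,
the expansion
\[
  \det g_k=\exp\Bigl(-\sum_{n\ge1}\frac1n\tr(-\delta h)_k^n\Bigr)
\]
converges in $1+t\QQ[[t]]$. It shows that the left-hand side of the asserted
formula is $\prod_k(\det g_k)^{(-1)^{k+1}}$. It also shows that $g$ is
injective. The complex with boundary $d$ is contractible, so $M_*$ is the
homology of $\coker g$. This is a complex of torsion modules with orders
$\det g_k$. A complex and its homology have the same alternating product of
orders, up to a unit. The unit is $1$, since both products equal $1$ at $t=0$.

Finally, \eqref{eq:wang} gives $b_k=q_k+q_{k-1}$, where $q_k$ is the dimension
of the kernel of $1-t$ on $M_k$. We have $q_k>0$ if and only if
$\Delta_k(1)=0$. Under (b), Lemma~\ref{lem:old}(i) shows that the product has a
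zero or a pole at $t=1$. So it is not identically~$1$.
\end{proof}

This recovers the cellular form of Theorem~\ref{thm:old}, in which the
multivectors correspond to the sets $\sigma\setminus\sigma^-$ for
$\sigma\in\cB$. The proof in~\cite{MSTW} uses a map $\theta$ on $A$ with
$\theta(A_i)\subset[i/p,(i+1)/p]$. Such a map exists if no point lies in three
of the $A_i$, which is automatic for $p\ge4$. Repeating a closed walk gives an
internal brick path, so its weight is positive by~\eqref{eq:levels}.

\subsection{The Hopf flow}
\label{sec:hopf}

It remains to construct the multivector field announced in
Section~\ref{sec:app}.

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Write $\bar x\in S^2$ for the Hopf fiber of $x\in S^3$. We use the metric
$\arccos|\ip{x}{a}|$ on $S^2$, where the Hermitian product is linear in $x$.
Below, $\epsilon$ is small, and all implied constants are independent of it.
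If $\bar x,\bar a,\bar a'$ are $O(\epsilon)$ apart, then
$|\ip{x}{a}|=1+O(\epsilon^2)$ and
\begin{equation}\label{eq:phase}
  \arg\ip{x}{a}-\arg\ip{x}{a'}=\vartheta(a,a')+O(\epsilon^2)\pmod{2\pi},
\end{equation}
where $\vartheta(a,a')=\arg\ip{a'}{a}\in(-\pi,\pi]$.

\emph{Step 1: The multivectors.}
Choose a maximal $\epsilon$-separated subset of $S^2$. Each of its points has
a bounded number of others within distance $4\epsilon$. Over each point in
turn, choose an orbit of the eighth roots of unity in $S^3$, whose elements we
call \emph{centers}. By avoiding a bounded number of short arcs of phases, we
can achieve $|\vartheta(a,a')|\ge\kappa$ for all distinct centers with
$\dist(\bar a,\bar a')\le4\epsilon$. Here $\kappa>0$ is independent of
$\epsilon$. Take $M$ with $M(\cos^2\epsilon-\cos^22\epsilon)>2$, and put
\[
  f_a(x)=\operatorname{Re}\ip{x}{a}+M|\ip{x}{a}|^2,\qquad
  \Omega_a=\{x\mid f_a(x)=\max\nolimits_{a'}f_{a'}(x)\}.
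\]
For $x\in\Omega_a$, the choice of $M$ gives $\dist(\bar x,\bar a)<2\epsilon$.
Comparison with the other centers over $\bar a$ gives
$\psi_a(x):=\arg\ip{x}{a}\in[-\pi/8,\pi/8]$. On $\Omega_a\cap\Omega_{a'}$, the
derivative of $f_{a'}-f_a$ along the Hopf field is
$\sin\psi_a-\sin\psi_{a'}+O(\epsilon^2)$. By~\eqref{eq:phase}, for $a\ne a'$ it
is nonzero and has the sign of $\vartheta(a,a')$. The derivative of $\psi_a$
is~$1$.

Once $\epsilon$ is fixed, these signs persist for all $C^0$-close vector
fields. For each such field, $\Omega_a$ is an isolating block with empty
invariant part. Its exit set $\Omega_a^-$ is the union of the sets
$\Omega_a\cap\Omega_{a'}$ with $\vartheta(a,a')>0$. The sets
$\Omega_a\setminus\Omega_a^-$ partition $S^3$: a point belongs to the center
whose $f_a$ grows fastest among those that are maximal there.

Triangulate $S^2$ semialgebraically with mesh at most $\epsilon$. By the
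triangulation theorem for semialgebraic sets~\cite[Theorem~9.2.1]{BCR}, $S^3$
has a triangulation in which all $\Omega_a$ and the preimages of all closed
simplices of $S^2$ are subcomplexes. The nonempty sets
$\Omega_a\setminus\Omega_a^-$ then define multivectors $V_a$. They are
transient, with $\tau_{V_a}$ the restriction of the exit time of $\Omega_a$.
In particular they are regular.

\emph{Step 2: The family.}
Each edge $V_a\to V_{a'}$ has $\vartheta(a,a')\ge\kappa$. Let $\Theta(\gamma)$
be the sum of these angles along $\gamma$, and put
$\Gamma=\{\gamma\mid\Theta(\gamma)<3\pi\}$. The walks in $\Gamma$ have length
less than $3\pi/\kappa$, so $\Gamma$ is finite. Summing~\eqref{eq:phase} with
$x$ equal to the first center gives $\Theta=2\pi+O(\epsilon^2)$ on $\Gamma$.

Suppose that the sets $\Omega_a$ of several consecutive terms of a walk share
a point $x$. By~\eqref{eq:phase}, $\psi_a(x)$ decreases by
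$\vartheta+O(\epsilon^2)\ge\kappa/2$ at each step. So this cannot happen all
the way around a closed walk. It also follows that a shortcut involves a
bounded number of terms and changes $\Theta$ by $O(\epsilon^2)$. Hence $\Gamma$
is tame.

\emph{Step 3: The index.}
For an open simplex $b$ of $S^2$, let $\cA_b$ be the set of cells over $b$. The
nonempty sets $V\cap\cA_b$ form a multivector field on $\cA_b$. They are
regular, because the Hopf flow deforms $B_V$ into $E_V$ within fibers. Let
$\Gamma^b$ be the set of closed walks of this field that come from walks in
$\Gamma$.

Pick $x_b$ over $b$, and put $\theta(x)=\arg\ip{x}{x_b}/2\pi$ over the closure
of $b$. By~\eqref{eq:phase}, on the part of $\Omega_a$ over this closure,
$2\pi\theta$ has a lift equal to $\psi_a$ plus a constant, up to
$O(\epsilon^2)$. Since each edge contributes at least $\kappa$ to $\Theta$, we
get
\[
  2\pi w(\gamma)=\Theta(\gamma)\bigl(1+O(\epsilon^2)\bigr)
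\]
for every closed walk over $b$. So all weights are positive, and $\Gamma^b$ is
the set of walks of weight one. The cyclic covering of
$(|\Cl\cA_b|,|\Mo\cA_b|)$ is $(\operatorname{cl}b,\partial b)\times\RR$. Its
only nontrivial order is $\Delta_{\dim b}=1-t$. By
Proposition~\ref{prop:zeta}, $\Gamma^b$ is tame with index $(-1)^{\dim b}$.

Now filter each $C(V)$ by the dimension of the simplex of $S^2$ below a cell.
The successive quotients are direct sums of the complexes $C(V\cap\cA_b)$, and
the maps induced by $\partial_{WV}$ respect these sums. Lemma~\ref{lem:filt}
yields
\[
  \ind\Gamma=\sum_b\ind\Gamma^b=\sum_b(-1)^{\dim b}=\chi(S^2)=2 . \qedhere
\]
\end{proof}

\end{document}
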